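\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mat}{\mathbb{M}}

\title{A short proof of homotopy invariance for quasidiagonal traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Neagu's theorem on the homotopy invariance, for separable exact $C^*$-algebras, of the property that every amenable trace is quasidiagonal. The required approximations come from evaluating a homotopy at one positive element of the trace-kernel ideal.
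\end{abstract}

\maketitle

\section*{Introduction}

Voiculescu showed in \cite{voiculescu} that quasidiagonality of a $C^*$-algebra depends only on its homotopy type. For traces there are two corresponding approximation properties. Amenability, which goes back to Connes \cite{connes}, asks for matrix models that are almost multiplicative in $2$-norm. Quasidiagonality, introduced by Brown \cite{brown}, asks for the same in operator norm. Brown raised the problem of comparing them.

\begin{question}\label{q:brown}
On which $C^*$-algebras is every amenable trace quasidiagonal?
\end{question}

Cones have this property, by work of Brown, Carri\'on and White \cite{BCW}. So do separable exact algebras which satisfy the UCT and have a faithful amenable trace \cite{TWW,gabe,schafhauser1}. Some restriction is needed, since Ozawa has recently shown that the hyperfinite $\mathrm{II}_1$ factor, whose trace is faithful and amenable, is not quasidiagonal \cite{ozawa}.

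Neagu \cite{neagu} studied Question \ref{q:brown} under homotopy. He proved the two theorems below when $A$ is exact and has a faithful amenable trace (in Theorem \ref{thmA}, the trace $\tau$ itself). Theorem \ref{thmB} in the generality stated here is due to Shulman \cite{shulman}. Our contribution is the proof.

\begin{maintheorem}\label{thmA}
Let $\tau$ be an amenable trace on a separable $C^*$-algebra $A$, and let $\sigma:A\to A$ be a $^*$-homomorphism homotopic to $\id_A$. Assume that $A$ is exact or, more generally, that $\sigma$ is a composition of $^*$-homomorphisms $A\to B\to A$ with $B$ exact. If $\tau\circ\sigma$ is quasidiagonal, then so is $\tau$.
\end{maintheorem}

\begin{maintheorem}\label{thmB}
Let $A$ be a separable $C^*$-algebra which is homotopy dominated by a $C^*$-algebra $B$, and assume that one of $A$ and $B$ is exact. If every amenable trace on $B$ is quasidiagonal, then the same holds for $A$.
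\end{maintheorem}

Neagu's argument follows \cite{schafhauser1}. It passes to a separable part of the trace-kernel extension, shows by $KK$-theory that a class in $\operatorname{Ext}_{\mathrm{nuc}}$ vanishes, and applies an absorption theorem. Shulman's argument, the closest to ours, finds a presentation of mapping cylinders by homogeneous relations and lifts these relations with quasicentral approximate units. This gives a homotopy lifting theorem for asymptotic homomorphisms. She then proves a completely positive version and applies it through a lifting characterisation of quasidiagonal traces.

We replace both constructions by one formula. Let $(\Lambda_t)$ be a path of completely positive maps into an ultraproduct of matrix algebras, multiplicative modulo the trace-kernel ideal and multiplicative at $t=1$. Substitute for $t$ a positive contraction $e$ in that ideal which commutes with the path and acts as a unit on its multiplicative defects. The trace sees only $t=0$, while the defects see only $t=1$. The result is therefore a $^*$-homomorphism with the trace of $\Lambda_0$. This is Proposition \ref{glue}. To construct the path we use, as Neagu does, a standard consequence of Connes' theorem (Lemma \ref{unique}).

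The devices involved have a history. Spreading a homotopy along a quasicentral approximate unit is Voiculescu's idea \cite{voiculescu}, and the map $f\otimes d\mapsto f(e)d$ is familiar from Connes and Higson \cite{CH}. The element $e$ comes from Kirchberg and R{\o}rdam \cite{KR}, and was used for cones by Sato, White and Winter \cite{SWW}. Proposition \ref{glue} is an ultraproduct counterpart of Shulman's completely positive lifting theorem; see also \cite{CS} for asymptotic homotopy lifting.

\section{Preliminaries and a gluing argument}

As in \cite{neagu}, traces are positive tracial functionals of norm at most one. We write cpc for completely positive and contractive, $\tr$ for the normalised trace on a matrix algebra $\Mat_k$, and $\|x\|_2=\tr(x^*x)^{1/2}$.

\begin{defn}
A trace $\tau$ on a $C^*$-algebra $A$ is \emph{amenable} if there is a net of cpc maps $\phi_i:A\to\Mat_{k(i)}$ with
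\[
\tr(\phi_i(a))\to\tau(a)\quad\text{and}\quad\|\phi_i(ab)-\phi_i(a)\phi_i(b)\|_2\to0\qquad(a,b\in A).
\]
It is \emph{quasidiagonal} if this can be done with the operator norm in place of $\|\cdot\|_2$.
\end{defn}

Both properties are preserved by precomposition with a $^*$-homomorphism. For separable $A$, the nets can be taken to be sequences.

Fix a free ultrafilter $\omega$ on $\mathbb N$. Given matrix sizes $k(n)$, put
\[
\M_\omega=\prod_n\Mat_{k(n)}\Big/\Big\{(x_n):\lim_{n\to\omega}\|x_n\|=0\Big\},
\]
with the tracial state $\tr(x)=\lim_{n\to\omega}\tr(x_n)$. The \emph{trace-kernel ideal} is $J=\{x\in\M_\omega:\|x\|_2=0\}$. The quotient $\M^\omega=\M_\omega/J$ is the tracial ultraproduct of the $\Mat_{k(n)}$, and is a finite factor. We denote its trace by $\tr$ as well, and the quotient map by $\pi:\M_\omega\to\M^\omega$. A map $A\to\M_\omega$ is \emph{liftable} if it is induced by a sequence of cpc maps $A\to\Mat_{k(n)}$.

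We use the diagonal argument known as Kirchberg's $\varepsilon$-test \cite[Lemma 3.1]{KR}. Let $X_n$ be non-empty sets, let $f_n^{(j)}:X_n\to[0,\infty)$ be functions for $j,n\in\mathbb N$, and set $f^{(j)}(x)=\lim_{n\to\omega}f^{(j)}_n(x_n)$ for $x\in\prod_nX_n$. If any finitely many of the $f^{(j)}$ can be made simultaneously arbitrarily small, then all the $f^{(j)}$ have a common zero.

\begin{lemma}[cf.\ {\cite[Proposition 4.6]{KR}}]\label{sigma}
For every separable $C^*$-subalgebra $D\subseteq\M_\omega$ there is a positive contraction $e\in J$ which commutes with $D$ and satisfies $ec=c$ for all $c\in D\cap J$.
\end{lemma}

\begin{proof}
Take dense sequences $(d_j)$ in $D$ and $(c_j)$ in $D\cap J$. We need the countably many quantities $\|e\|_2$, $\|ed_j-d_je\|$ and $\|ec_j-c_j\|$ to vanish. The ideal $D\cap J$ has an approximate unit which is quasicentral in $D$ \cite[Theorem 1.2.1]{BO}, and its members make any finitely many of these quantities arbitrarily small. Apply the $\varepsilon$-test with $X_n$ the set of positive contractions in $\Mat_{k(n)}$.
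\end{proof}

The next proposition is the heart of the proof. It does not require exactness.

\begin{prop}\label{glue}
Let $A$ be a separable $C^*$-algebra and let $(\Lambda_t)_{t\in[0,1]}$ be a point-norm continuous path of liftable maps $A\to\M_\omega$. Suppose that $\pi\circ\Lambda_t$ is multiplicative for every $t$, and that $\Lambda_1$ is multiplicative. Then the trace $\tr\circ\Lambda_0$ is quasidiagonal.
\end{prop}

\begin{proof}
The $C^*$-algebra $D$ generated by $1$ and all the $\Lambda_t(A)$ is separable, so Lemma \ref{sigma} provides an element $e$ for it. Since $e$ commutes with $D$, there is a $^*$-homomorphism
\[
\mu:C([0,1],D)=C([0,1])\otimes D\to\M_\omega,\qquad \mu(f\otimes d)=f(e)d.
\]
We have $\pi(f(e))=f(0)1$ because $e\in J$, and $f(e)c=f(1)c$ for $c\in D\cap J$ because $ec=c$. By linearity and continuity,
\begin{align}
\pi(\mu(g))&=\pi(g(0))&&\text{for all }g\in C([0,1],D),\label{at0}\\
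\mu(g)&=g(1)&&\text{for all }g\in C([0,1],D\cap J).\label{at1}
\end{align}

View the path as a cpc map $\Lambda:A\to C([0,1],D)$ and put $\Phi=\mu\circ\Lambda$. By \eqref{at0}, $\tr\circ\Phi=\tr\circ\Lambda_0$. For $a,b\in A$, the function $\Lambda(ab)-\Lambda(a)\Lambda(b)$ takes values in $D\cap J$ and vanishes at $1$. By \eqref{at1}, $\Phi$ is multiplicative.

It remains to return to matrices. For $m\geq1$, let $h_j(t)=\max(0,1-|mt-j|)$, where $0\leq j\leq m$. These functions sum to $1$ on $[0,1]$. Define
\[
\Phi_m(a)=\mu\Big(\sum_{j=0}^m h_j\otimes\Lambda_{j/m}(a)\Big)=\sum_{j=0}^m h_j(e)^{1/2}\Lambda_{j/m}(a)h_j(e)^{1/2}.
\]
The first expression and uniform continuity of $\Lambda(a)$ give $\Phi_m(a)\to\Phi(a)$. The second shows that $\Phi_m$ is liftable: lift $e$ to a sequence of positive contractions, lift each $\Lambda_{j/m}$, and use the same formula in each coordinate. Given a finite set $\mathcal F\subseteq A$ and $\varepsilon>0$, choose $m$ such that
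\[
\|\Phi_m(ab)-\Phi_m(a)\Phi_m(b)\|<\varepsilon,\qquad|\tr(\Phi_m(a))-\tr(\Lambda_0(a))|<\varepsilon
\]
for all $a,b\in\mathcal F$. For all $n$ in a set belonging to $\omega$, the $n$-th coordinate $A\to\Mat_{k(n)}$ of a cpc lift of $\Phi_m$ satisfies the same inequalities.
\end{proof}

The contractible case, which is deduced in \cite{neagu} from the result on cones in \cite{BCW}, is now immediate.

\begin{cor}
Every amenable trace $\tau$ on a separable contractible $C^*$-algebra $A$ is quasidiagonal.
\end{cor}

\begin{proof}
Let $\phi:A\to\M_\omega$ be induced by maps witnessing amenability of $\tau$, and let $(\sigma_t)$ be a homotopy from $\id_A$ to $0$. Apply Proposition \ref{glue} to $\Lambda_t=\phi\circ\sigma_t$.
\end{proof}

\section{Proofs of the main results}

In general the homotopy ends at $\sigma$ rather than at $0$, and we must match its endpoint with a quasidiagonal model of $\tau\circ\sigma$. The following lemma does this. It is well known (cf.\ \cite[Proposition 1.1]{schafhauser2}), and we recall how it follows from Connes' theorem that injective von Neumann algebras with separable predual are hyperfinite \cite{connes}.

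\begin{lemma}\label{unique}
Let $A$ be a separable $C^*$-algebra and let $\alpha,\beta:A\to\M^\omega$ be $^*$-homomorphisms with $\alpha$ nuclear and $\tr\circ\alpha=\tr\circ\beta$. Then $\alpha=\Ad(\pi(u))\circ\beta$ for some unitary $u\in\M_\omega$.
\end{lemma}

\begin{proof}
Let $N$ be the weak closure of $\alpha(A)$, acting on $H=L^2(N,\tr)$. There is a conditional expectation of $\M^\omega$ onto $N$, so $\alpha$ is nuclear as a map into $N$. Hence $a\otimes y\mapsto\alpha(a)y$ is continuous on $A\otimes_{\min}N'$ \cite[Theorem 3.8.5]{BO}. Extending it to $A\otimes_{\min}\mathcal B(H)$ by Arveson's theorem yields a conditional expectation of $\mathcal B(H)$ onto $\alpha(A)'=N'$ \cite[Proposition 3.6.5]{BO}. Thus $N'\cong N^{\mathrm{op}}$ is injective, and $N$ is hyperfinite.

As the traces agree, $\alpha(a)\mapsto\beta(a)$ extends to a trace-preserving $^*$-homomorphism $\gamma:N\to\M^\omega$. Projections of equal trace in a finite factor are equivalent, so on each finite dimensional $^*$-subalgebra of $N$ the map $\gamma$ is implemented by a unitary of $\M^\omega$. Since $N$ is hyperfinite and $\gamma$ preserves $\|\cdot\|_2$, the maps $\alpha$ and $\beta$ are approximately unitarily equivalent in $2$-norm. Every unitary of $\M^\omega$ is the exponential of a skew-adjoint element, and so lifts to a sequence of unitaries. Now apply the $\varepsilon$-test, with $X_n$ the unitary group of $\Mat_{k(n)}$, to the quantities $\|\alpha(a_j)-\pi(u)\beta(a_j)\pi(u)^*\|_2$ for a dense sequence $(a_j)$ in $A$.
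\end{proof}

Exactness enters through one standard fact: every cpc map from an exact $C^*$-algebra $B$ to $\prod_n\Mat_{k(n)}$ is nuclear. Indeed, a faithful representation $B\subseteq\mathcal B(K)$ is nuclear \cite[Theorem 3.9.1]{BO}, and the map extends to $\mathcal B(K)$ by Arveson's theorem.

\begin{proof}[Proof of Theorem \ref{thmA}]
Choose cpc maps $\phi_n:A\to\Mat_{r(n)}$ witnessing amenability of $\tau$, and $\psi_n:A\to\Mat_{s(n)}$ witnessing quasidiagonality of $\tau\circ\sigma$. Put $k(n)=r(n)s(n)$. The maps $\phi_n\otimes1_{s(n)}$ and $1_{r(n)}\otimes\psi_n$ induce liftable maps $\phi,\psi:A\to\M_\omega$ such that $\pi\circ\phi$ and $\psi$ are $^*$-homomorphisms and
\[
\tr\circ\phi=\tau,\qquad\tr\circ\psi=\tau\circ\sigma.
\]
Since $\phi$ is liftable and $\sigma$ factors through an exact algebra, $\pi\circ\phi\circ\sigma$ is nuclear. By Lemma \ref{unique}, after conjugating $\psi$ by a unitary we may assume that
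\begin{equation}\label{match}
\pi\circ\psi=\pi\circ\phi\circ\sigma.
\end{equation}
The conjugated map is still a liftable $^*$-homomorphism.

Let $(\sigma_t)_{t\in[0,1]}$ be a homotopy with $\sigma_0=\id_A$ and $\sigma_1=\sigma$. Follow it to $\phi\circ\sigma$, and then follow the straight line to $\psi$:
\[
\Lambda_t=\begin{cases}\phi\circ\sigma_{2t},&0\leq t\leq\frac12,\\[2pt](2-2t)\,\phi\circ\sigma+(2t-1)\,\psi,&\frac12\leq t\leq1.\end{cases}
\]
This is a point-norm continuous path of liftable maps. Each $\pi\circ\Lambda_t$ is multiplicative: for $t\leq\frac12$ it is a composition of $^*$-homomorphisms, and for $t\geq\frac12$ it equals $\pi\circ\psi$ by \eqref{match}. Also $\Lambda_1=\psi$ is multiplicative. By Proposition \ref{glue}, $\tau=\tr\circ\Lambda_0$ is quasidiagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $^*$-homomorphisms $\theta:A\to B$ and $\rho:B\to A$ such that $\sigma=\rho\circ\theta$ is homotopic to $\id_A$. If $\tau$ is an amenable trace on $A$, then $\tau\circ\rho$ is amenable on $B$, and hence quasidiagonal. So $\tau\circ\sigma$ is quasidiagonal, and Theorem \ref{thmA} applies whichever of $A$ and $B$ is exact.
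\end{proof}

Exactness was used only to know that the algebra $N\cong\pi_{\tau\circ\sigma}(A)''$ in Lemma \ref{unique} is hyperfinite, where $\pi_{\tau\circ\sigma}$ is the GNS representation. Theorem \ref{thmA} therefore holds under that hypothesis too. Without it we cannot arrange \eqref{match}, and the argument does not settle the closing question of \cite{neagu}.

\begin{question}[Neagu]
Does Theorem \ref{thmB} hold for separable $A$ and $B$ when neither is assumed exact?
\end{question}

\end{document}
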